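\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\T}{\mathbb{T}}
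\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\nwd}{\mathrm{nwd}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\FinBW}{FinBW}
\DeclareMathOperator{\hFinBW}{hFinBW}

\begin{document}

\title[The scope of the Kat\v{e}tov characterization]{The scope of the Kat\v{e}tov characterization of FinBW classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hindman, Ramsey and van der Waerden spaces are instances of the classes $\FinBW(\rho)$ given by partition regular functions $\rho$. Under CH and P-like assumptions on both functions, Filip\'ow, Kowitz and Kwela characterized inclusions between such classes by the Kat\v{e}tov order.

We first prove the characterization for a new class of functions, called separative. We also characterize inclusions between the hereditary classes for all functions with small accretions, with no P-like hypothesis.

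Next we answer, in the negative and in ZFC, the question whether the assumption $P^-$ on the second function can be dropped. The counterexample is a Borel ideal, and it works for Hindman, Ramsey and differentially compact spaces. Under CH we determine the functions with small accretions for which, hereditarily, all assumptions on the second function can be dropped.

Finally, we show that if either $P^-$ assumption is removed, then the inclusion can be destroyed by a forcing which adds no reals. So no variant of the Kat\v{e}tov order characterizes it in general.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several theorems of Ramsey theory have topological versions, each of which singles out a class of sequentially compact spaces. The best known classes are van der Waerden spaces \cite{KvdW}, Hindman spaces \cite{KH} and Ramsey spaces (see \cite{KuSz}). Kojman and Shelah \cite{KS} proved under the continuum hypothesis (CH) that the first two are different.

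For an ideal $\I$, let $\FinBW(\I)$ consist of the spaces in which every sequence converges on a set outside $\I$. Kwela \cite[Theorem~10.4]{Kw} proved under CH that if $\I$ is $P^-$, then $\FinBW(\I)\setminus\FinBW(\J)\neq\emptyset$ exactly when $\J$ is not below $\I$ in the Kat\v{e}tov order. He also showed that this may fail when $\I$ is not $P^-$.

Filip\'ow, Kowitz and Kwela \cite{FKK} placed all these classes in one framework, that of partition regular functions (see Section~\ref{sec:prelim} for definitions). Their main theorem \cite[Theorem~16.1(1)]{FKK} states that, under CH,
\begin{equation}\label{K}\tag{K}
\sigma\not\leq_K\rho\iff\FinBW(\rho)\setminus\FinBW(\sigma)\neq\emptyset
\end{equation}
whenever $\rho$ is $P^-$ and $\sigma$ is $P^-$ with small accretions. They ask whether the assumption that $\sigma$ is $P^-$ can be dropped \cite[Question~16.4]{FKK}. For Hindman, Ramsey and differentially compact spaces they show that it can, if non-Hausdorff spaces with unique limits are admitted \cite[Theorem~17.2]{FKK}. Later work concerns critical functions for particular classes of spaces \cite{FKKKU} and an analogue of \eqref{K} for ideal convergence \cite{KL}. As far as we know, the question has remained open.

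\smallskip

This paper has three aims. The first is to widen the range of the characterization (Theorem~\ref{thm:char}). We prove \eqref{K} under CH for all \emph{separative} functions. This class properly contains the union of the class of $P^+$ functions and the class of $P^-$ functions with small accretions. We also prove \eqref{K} for arbitrary $\sigma$ when $\rho$ has small accretions and its ideal $\I_\rho$ is $P^-$. For the hereditary classes $\hFinBW$ we obtain a characterization for all pairs of functions with small accretions, in particular for all pairs of ideals.

The second aim is to test the assumptions. We construct in ZFC a Borel ideal $\K$ such that $\FinBW(\K)$ contains all Hindman, Ramsey and differentially compact spaces, although $\rho_\K$ is not Kat\v{e}tov below any of the three corresponding functions (Theorem~\ref{thm:Borel}). This answers \cite[Question~16.4]{FKK} in the negative. We then show that the assumption of small accretions cannot simply be omitted for either function (Examples~\ref{ex:first} and~\ref{ex:second}). In particular, \cite[Theorem~16.1(1)]{FKK} as stated needs an additional assumption on $\rho$. Theorem~\ref{thm:char} supplies one, and the applications in \cite{FKK} are not affected.

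The third aim is to decide whether some other order could give a characterization for all pairs. It cannot: once either $P^-$ assumption is removed, the inclusion encodes stationarity of a subset of $\omega_1$ (Theorems~\ref{thm:stat1} and~\ref{thm:stat2}), so it is not determined by the reals of the model (Corollary~\ref{cor:abs}). We also obtain the exact answer to the question above. If $\rho$ has small accretions, then \eqref{K} holds for all restrictions of $\rho$ and all $\sigma$ if and only if the ideal $\I_\rho$ is $P^-$ (Theorem~\ref{thm:exact}). We make no attempt to weaken CH in the positive results.

\section{Preliminaries}\label{sec:prelim}

All spaces are Hausdorff. Ideals and filters are proper and live on countable infinite sets, and ideals contain all finite sets. Sets outside an ideal $\I$ are \emph{positive}, and $\I^+$ is the family of all of them. We write $A\subseteq^*B$ if $A\setminus B$ is finite. An ideal is \emph{tall} if every infinite set has an infinite subset in it. It is a \emph{P-ideal} if any countably many of its members are almost contained in a single member. For ideals, $\J\leq_K\I$ means that some function maps every $\I$-positive set onto a $\J$-positive set. The ideal $\Fin^2$ consists of the subsets of $\omega\times\omega$ having infinite intersection with only finitely many columns $\{n\}\times\omega$. The ideal $\I_{1/n}$ consists of the sets $A\subseteq\omega$ with $\sum_{n\in A}1/(n+1)<\infty$.

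A filter \emph{avoids} a set if it contains its complement, and it is \emph{free} if it avoids all finite sets. Two filters are \emph{orthogonal} if they contain disjoint sets. A \emph{pseudointersection} of a filter is an infinite set almost contained in all its members; every free countably generated filter has one. For infinite $B$ we put $\Fr(B)=\{A:B\subseteq^*A\}$, and we say that a sequence \emph{converges on $B$} if it converges along $\Fr(B)$. By $\phi(\fF)$ we denote the filter generated by $\{\phi[C]:C\in\fF\}$.

Let $\Omega,\Lambda$ be countable infinite sets and let $\cF\subseteq[\Omega]^\omega$ be nonempty and closed under removing finite sets. A function $\rho:\cF\to[\Lambda]^\omega$ is \emph{partition regular on $\Lambda$} \cite[Definition~3.1]{FKK} if:
\begin{itemize}
\item[(M)] $E\subseteq F$ implies $\rho(E)\subseteq\rho(F)$;
\item[(R)] if $\rho(F)=A\cup B$, then $A$ or $B$ contains some $\rho(E)$;
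\item[(S)] each $F\in\cF$ has a subset $E\in\cF$ with $\bigcap\{\rho(E\setminus K):K\text{ finite}\}=\emptyset$.
\end{itemize}
From now on $\rho$ and $\sigma$ are partition regular functions on $\Lambda$ and $\Sigma$, respectively. The sets which contain no $\rho(F)$ form an ideal $\I_\rho$. For $C\notin\I_\rho$, the function $\rho\rs C$ on $C$ is the restriction of $\rho$ to $\{F:\rho(F)\subseteq C\}$. An ideal $\I$ gives the function $\rho_\I(A)=A$, $A\in\I^+$. The functions $\FS$, $r$ and $\Delta$ assign to an infinite subset of $\omega$ its set of finite sums, pairs and positive differences, respectively.

For $F\in\cF$, the sets $\rho(F\setminus K)$ with $K$ finite generate a countably generated filter. We call such filters \emph{$\rho$-filters}. By (M) and (S), each of them extends to a free $\rho$-filter. A set is $\I_\rho$-positive if and only if it belongs to a $\rho$-filter, and the $(\rho\rs C)$-filters are the traces of the $\rho$-filters containing $C$. A filter is \emph{$\rho$-large} if it is contained in a $\rho$-filter, and \emph{$\rho$-small} otherwise. For instance, a filter is $\rho_\I$-large if and only if it has a pseudointersection outside $\I$. In this language the definitions of \cite{FKK} read as follows.
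\begin{itemize}
\item $X\in\FinBW(\rho)$ if every $f:\Lambda\to X$ converges along some $\rho$-filter, and $\hFinBW(\rho)=\bigcap\{\FinBW(\rho\rs C):C\notin\I_\rho\}$.
\item $\sigma\leq_K\rho$ if there is $\phi:\Lambda\to\Sigma$ such that $\phi(\fF)$ is $\sigma$-large for every $\rho$-filter $\fF$. The function $\rho$ is \emph{K-homogeneous} if $\rho\rs C\leq_K\rho$ for all $C\notin\I_\rho$.
\item $\rho$ is $P^+$ if every countably generated filter contained in $\I_\rho^+$ is $\rho$-large.
\item $\rho$ is $P^-$ if for every $C\notin\I_\rho$ and every countable $\cS\subseteq\I_\rho$ some $\rho$-filter contains $C$ and avoids all members of $\cS$.
\item $\rho$ has \emph{small accretions} if each member of $\cF$ has a subset $F\in\cF$ with $\rho(F)\setminus\rho(F\setminus K)\in\I_\rho$ for all finite $K$. In this case every $\rho$-filter extends to one with a decreasing base $(C_n)$ such that $C_0\setminus C_n\in\I_\rho$ for all $n$.
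\end{itemize}
The last three properties pass to restrictions. An ideal $\I$ is $P^+$ or $P^-$ if $\rho_\I$ is, and $\FinBW(\I)=\FinBW(\rho_\I)$. The members of $\FinBW(\FS)$, $\FinBW(r)$ and $\FinBW(\Delta)$ are the \emph{Hindman}, \emph{Ramsey} and \emph{differentially compact} spaces.

We collect the known results that we use. They are contained in Propositions 4.3, 6.5, 6.7, 7.1, 7.2, 7.5, 8.1, 14.4 and Theorems 6.2, 10.5, 11.1 of \cite{FKK}. Statement numbers refer to the arXiv version of July 2023.

\begin{proposition}\label{prop:known}\
\begin{enumerate}
\item\label{k:seq} All finite spaces are in $\FinBW(\rho)$, and all spaces in $\FinBW(\rho)$ are sequentially compact.
\item\label{k:Pminus} If $\rho$ is $P^-$, then $\hFinBW(\rho)$ contains an infinite space. Otherwise there is $C\notin\I_\rho$ such that all spaces in $\FinBW(\rho\rs C)$ are finite.
\item\label{k:Kat} If $\sigma\leq_K\rho$, then $\FinBW(\rho)\subseteq\FinBW(\sigma)$ and $\I_\sigma\leq_K\I_\rho$. If $\sigma\not\leq_K\rho$, then $\I_\sigma$ is tall. For every ideal $\I$ there is an ideal $\J\not\leq_K\I$.
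\item\label{k:ideal} An ideal $\I$ is $P^-$ if and only if $\Fin^2\not\leq_K\I\rs C$ for all $C\notin\I$. Every $F_\sigma$ ideal is $P^+$. If $\I_\rho$ is $P^-$, then so is $\rho$.
\item\label{k:metric} If $\rho$ is $P^+$ or $\rho\in\{\FS,r,\Delta\}$, then $\rho$ is $P^-$ and all compact metric spaces are in $\hFinBW(\rho)$.
\item\label{k:ex} The functions $\FS$, $r$, $\Delta$ and all $\rho_\I$ have small accretions, and $\Fin^2\leq_K\I_\rho$ for $\rho\in\{\FS,r,\Delta\}$.
\end{enumerate}
\end{proposition}

For an infinite almost disjoint family $\cA$ of infinite subsets of $\Sigma$, the space $\Phi(\cA)=\Sigma\cup\cA\cup\{\infty\}$ is defined as follows. Points of $\Sigma$ are isolated. Basic neighborhoods of $A\in\cA$ are the sets $\{A\}\cup(A\setminus F)$ with $F$ finite. Basic neighborhoods of $\infty$ are the complements of finite unions of sets $\{A\}\cup A$ and finite subsets of $\Sigma$. This space is compact, Hausdorff and separable.

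\part{Characterizations}

\section{Separative functions}

We begin with a way of producing functions from filters. A coding of this kind is used in \cite[Example~15.5]{FKK}.

\begin{lemma}\label{lem:coding}
Let $\I$ be an ideal on $\Lambda$ and let $\cG$ be a family of free countably generated filters with $\bigcup\cG=\I^+$. Then there is a partition regular function $\rho$ such that $\I_\rho=\I$ and $\cG$ is the family of all $\rho$-filters. If each member of $\cG$ has a decreasing base $(C_n)$ with all $C_0\setminus C_n\in\I$, then $\rho$ can be chosen with small accretions.
\end{lemma}

\begin{proof}
Since $|\cG|\leq\continuum$, there is an almost disjoint family $\{E_\fF:\fF\in\cG\}$ on $\omega$. Fix a decreasing base $(C^\fF_n)$ of each $\fF$, as in the last sentence of the lemma if possible. For a cofinite subset $F$ of $E_\fF$ put $\rho(F)=C^\fF_{\min F}$. Then (M) follows from almost disjointness, (R) from $\bigcup\cG=\I^+$, and (S) from freeness. The other assertions are immediate.
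\end{proof}

The following property is the one that the construction in the next section needs.

\begin{definition}
We call $\rho$ \emph{separative} if for every $\rho$-small countably generated filter $\fH$, every $\rho$-filter extends to a $\rho$-filter orthogonal to $\fH$.
\end{definition}

Separativity clearly passes to restrictions. Item (\ref{s:avoid}) below is a countable version of the property $(S_1)$ from \cite{FKKKU}.

\begin{proposition}\label{prop:sep}\
\begin{enumerate}
\item\label{s:suff} If $\rho$ is $P^+$, or $P^-$ with small accretions, then $\rho$ is separative.
\item\label{s:avoid} If $\rho$ is separative and $\cS\subseteq\I_\rho$ is countable, then every $\rho$-filter extends to a $\rho$-filter avoiding all members of $\cS$. In particular, $\rho$ is $P^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{s:suff}) Let $\fF$ be a $\rho$-filter and let $\fH$ be a $\rho$-small filter with a base $(D_n)$.

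If $\rho$ is $P^+$, then $\fH$ contains a set $S\in\I_\rho$. The filter generated by $\fF$ and $\Lambda\setminus S$ consists of positive sets, so it extends to a $\rho$-filter, which is orthogonal to $\fH$.

In the other case we may assume that $\fF$ has a decreasing base $(C_k)$ with all $C_0\setminus C_k\in\I_\rho$. Some $C_0\setminus D_n$ is positive, since otherwise a $\rho$-filter containing $C_0$ and avoiding all $C_0\setminus D_n$ would extend $\fH$. Take a $\rho$-filter which contains this $C_0\setminus D_n$ and avoids all $C_0\setminus C_k$. It extends $\fF$ and is orthogonal to $\fH$.

(\ref{s:avoid}) Let $\fH$ be generated by a $\rho$-filter $\fF$ and the complements of members of $\cS$. An extension of $\fF$ orthogonal to $\fH$ contains a finite union of members of $\cS$, so it is not a $\rho$-filter. Hence $\fH$ is $\rho$-large.
\end{proof}

\begin{remark}
The converse of (\ref{s:suff}) fails. The function given by the density zero ideal is $P^-$ with small accretions, but not $P^+$ (see the proof of \cite[Proposition~6.1]{FKK}). The function given by all free countably generated filters of somewhere dense sets of rationals is $P^+$, but does not have small accretions, as the neighborhood filter of an irrational point shows. Taking both families of filters on the disjoint union of the underlying sets gives a separative function which is not $P^+$ and does not have small accretions.
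\end{remark}

\section{Distinguishing between FinBW classes for separative functions}

The construction in this section follows the scheme of \cite{KS,KuSz,FKK}. We first restate the reduction made in \cite[Lemma~12.1]{FKK}.

\begin{lemma}\label{lem:Phi}
Let $\rho$ be $P^-$ and let $\cA$ be an infinite almost disjoint family on $\Sigma$. Put $\cA'=\cA\cup[\Sigma]^{<\omega}$. Suppose that for every $g:\Lambda\to\Sigma$ with $g^{-1}[A]\in\I_\rho$ for all $A\in\cA'$, some $\rho$-filter avoids all the sets $g^{-1}[A]$, $A\in\cA'$. Then $\Phi(\cA)\in\FinBW(\rho)$.
\end{lemma}

\begin{proof}
Let $f:\Lambda\to\Phi(\cA)$. We may assume that all fibers of $f$ are in $\I_\rho$, as otherwise $f$ is constant on a positive set. Suppose that $f^{-1}[Y]$ is positive, where $Y=\cA$ or $Y$ is a subset of $\Sigma$ belonging to $\cA$. Take a $\rho$-filter containing $f^{-1}[Y]$ and avoiding all fibers. Along it $f$ converges to $\infty$ or to the point $Y$, respectively.

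In the remaining case $Z=f^{-1}[\cA\cup\{\infty\}]\in\I_\rho$. Let $g$ be equal to $f$ outside $Z$ and to a fixed point of $\Sigma$ on $Z$. The assumption applies to $g$. The resulting filter avoids $Z$, so $f$ converges to $\infty$ along it.
\end{proof}

\begin{theorem}[Assume CH]\label{thm:construction}
Let $\rho$ and $\sigma$ be separative. Let $\cC\subseteq\I_\rho^+$ be nonempty and such that $\sigma\not\leq_K\rho\rs C$ for all $C\in\cC$. Then there is an almost disjoint family $\cA\subseteq\I_\sigma$ of cardinality $\continuum$ with
$$\Phi(\cA)\in\bigcap_{C\in\cC}\FinBW(\rho\rs C)\setminus\FinBW(\sigma).$$
\end{theorem}

\begin{proof}
List all $\sigma$-filters as $\fG_\alpha$, and all functions from members of $\cC$ to $\Sigma$ as $g_\alpha:C_\alpha\to\Sigma$, where $\alpha<\omega_1$. Choose $(\rho\rs C_\alpha)$-filters $\fF_\alpha$ such that $g_\alpha(\fF_\alpha)$ is $\sigma$-small. We construct sets $A_\alpha\in\I_\sigma$ such that:
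\begin{itemize}
\item[(i)] $A_\alpha$ is a pseudointersection of $\fG_\alpha$;
\item[(ii)] $A_\alpha\cap A_\beta$ is finite for $\beta<\alpha$;
\item[(iii)] for each $\beta<\alpha$ there is $D\in\fF_\beta$ such that $A_\alpha\cap g_\beta[D]$ is finite.
\end{itemize}
At step $\alpha$, use Proposition~\ref{prop:sep}(\ref{s:avoid}) to extend $\fG_\alpha$ to a free $\sigma$-filter avoiding all $A_\beta$, $\beta<\alpha$. Then use separativity of $\sigma$ at most $\omega$ times to continue with an increasing chain of $\sigma$-filters such that each $g_\beta(\fF_\beta)$, $\beta<\alpha$, is orthogonal to one of them. The union of the chain is free and countably generated. Since $\I_\sigma$ is tall, this union has a pseudointersection $A_\alpha\in\I_\sigma$, and (i)--(iii) hold.

Let $\cA=\{A_\alpha:\alpha<\omega_1\}$. If the inclusion $\Sigma\to\Phi(\cA)$ converged along $\fG_\alpha$, then by (i) its limit would be the point $A_\alpha$. This would give $A_\alpha\in\fG_\alpha$, contrary to $A_\alpha\in\I_\sigma$. So $\Phi(\cA)\notin\FinBW(\sigma)$.

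It remains to apply Lemma~\ref{lem:Phi} to $\rho\rs C$ for $C\in\cC$. Let $g_\beta:C\to\Sigma$ be such that the preimages of finite sets and of members of $\cA$ are in $\I_\rho$. By Proposition~\ref{prop:sep}(\ref{s:avoid}), $\fF_\beta$ extends to a $(\rho\rs C)$-filter avoiding the preimages of finite sets and of all $A_\alpha$ with $\alpha\leq\beta$. By (iii) this filter also avoids $g_\beta^{-1}[A_\alpha]$ for $\alpha>\beta$.
\end{proof}

We can now prove the main result of this part.

\begin{theorem}[Assume CH]\label{thm:char}\
\begin{enumerate}
\item\label{c:sep} If $\rho$ and $\sigma$ are separative, then \eqref{K} holds.
\item\label{c:ideal} If $\rho$ has small accretions and $\I_\rho$ is $P^-$, then \eqref{K} holds for every $\sigma$.
\item\label{c:her} If $\rho$ and $\sigma$ have small accretions, then the following are equivalent.
\begin{enumerate}
\item $\hFinBW(\rho)\setminus\hFinBW(\sigma)\neq\emptyset$.
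\item $\rho$ is $P^-$ and there is $B\notin\I_\sigma$ such that $\sigma\rs B\not\leq_K\rho\rs C$ for all $C\notin\I_\rho$.
\end{enumerate}
\end{enumerate}
In (\ref{c:sep}) and (\ref{c:ideal}), a nonempty difference contains a space $\Phi(\cA)$ with $|\cA|=\continuum$.
\end{theorem}

\begin{proof}
The implication from right to left in \eqref{K} always holds, by Proposition~\ref{prop:known}(\ref{k:Kat}).

(\ref{c:sep}) Apply Theorem~\ref{thm:construction} with $\cC=\{\Lambda\}$.

(\ref{c:ideal}) Suppose that $\sigma\not\leq_K\rho$. Let $\sigma^+$ be given by Lemma~\ref{lem:coding} and all free countably generated filters contained in $\I_\sigma^+$. Then $\sigma^+$ is $P^+$ and $\FinBW(\sigma)\subseteq\FinBW(\sigma^+)$. Both $\rho$ and $\sigma^+$ are separative, so by (\ref{c:sep}) it is enough to show that $\sigma^+\not\leq_K\rho$.

Given $\phi:\Lambda\to\Sigma$, take a $\rho$-filter $\fF$ such that $\phi(\fF)$ is $\sigma$-small. We may assume that it has a decreasing base $(C_n)$ with all $C_0\setminus C_n\in\I_\rho$. Since $\I_\rho$ is $P^-$, the filter $\fF$ has a pseudointersection $B\notin\I_\rho$. The set $\phi[B]$ is almost contained in every member of $\phi(\fF)$. Thus $\phi[B]\in\I_\sigma$, since a free $\sigma$-filter containing $\phi[B]$ would extend $\phi(\fF)$. Consequently, $\phi$ maps every $\rho$-filter containing $B$ to a $\sigma^+$-small filter.

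(\ref{c:her}) A space witnessing (a) is infinite, so $\rho$ is $P^-$. It lies outside some $\FinBW(\sigma\rs B)$, and this $B$ satisfies (b) by Proposition~\ref{prop:known}(\ref{k:Kat}). Conversely, assume (b). If $\sigma$ is not $P^-$, then any infinite space in $\hFinBW(\rho)$ witnesses (a). Otherwise $\rho$ and $\sigma\rs B$ are separative, and we apply Theorem~\ref{thm:construction} with $\cC=\I_\rho^+$.
\end{proof}

\part{Necessity of the assumptions}

All results of this part are proved in ZFC.

\section{A Borel counterexample}\label{sec:Borel}

The idea is that the Hausdorff property forces certain limits to coincide. Two sequences with the same limit can then be merged, and the Kat\v{e}tov order does not see this.

\begin{lemma}\label{lem:same}
Let $f:\Sigma\to X$ converge to $x_n$ on $M_n$ for $n\in\omega$, and let $x_n\to x$. Suppose that $f$ converges to $y$ along a filter each of whose members has infinite intersection with infinitely many $M_n$. Then $y=x$.
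\end{lemma}

\begin{proof}
Let $O$ and $O'$ be open neighborhoods of $x$ and $y$. There is $n$ such that $x_n\in O$ and $f^{-1}[O']\cap M_n$ is infinite. Since $M_n\subseteq^*f^{-1}[O]$, we get $O\cap O'\neq\emptyset$.
\end{proof}

The last assertion of the next lemma is a form of Arhangel'skii's property $\alpha_3$; for Ramsey spaces compare \cite{CGL}.

\begin{lemma}\label{lem:merge}
Let $\Fin^2\leq_K\I_\rho$, $X\in\FinBW(\rho)$ and $f:\Sigma\to X$. Let $M_n\subseteq\Sigma$, $n\in\omega$, be pairwise disjoint infinite sets such that $f$ converges to $x_n$ on $M_n$, and let $x_n\to x$. Then there is $W\subseteq\bigcup_nM_n$ such that:
\begin{enumerate}
\item $W\cap M_n$ is infinite for infinitely many $n$;
\item $f$ converges to $x$ on every infinite subset of $W$ which meets each $M_n$ in a finite set;
\item if $x_n=x$ for all $n$, then $f$ converges to $x$ on $W$.
\end{enumerate}
\end{lemma}

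\begin{proof}
Since $\Fin^2\leq_K\I_\rho$, there is $\phi:\Lambda\to\bigcup_nM_n$ such that the image of each positive set has infinite intersection with infinitely many $M_n$. The sequence $f\circ\phi$ converges along a $\rho$-filter with a decreasing base $(C_j)$, and by Lemma~\ref{lem:same} its limit is $x$. Choose $n_0<n_1<\dots$ such that the sets $W_j=\phi[C_j]\cap M_{n_j}$ are infinite. Every neighborhood of $x$ contains $f[W_j]$ for almost all $j$. Hence $W=\bigcup_jW_j$ is as required.
\end{proof}

For the rest of this part let $Q=\mathbb{Q}\cap[0,1]$ and $\Sigma_0=Q\times\omega$. Let $\T$ be the unit circle and $e(t)=\exp(2\pi it)$.

\begin{definition}
A filter on $\Sigma_0$ is \emph{stable with limit} $(p,z)\in[0,1]\times\T$ if the function $(q,m)\mapsto(q,e(mp))$ converges to $(p,z)$ along it. An infinite set $B$ is \emph{stable} if $\Fr(B)$ is. By $\K$ we denote the ideal of all sets covered by finitely many stable sets.
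\end{definition}

The limit of a stable filter is unique, and all extensions of the filter are stable with the same limit. For $B\subseteq\Sigma_0$, let $\Gamma(B)$ be the set of limits of stable subsets of $B$.

\begin{proposition}\label{prop:Borel}
$B\in\K$ if and only if $\Gamma(B)$ is finite. The ideal $\K$ is Borel.
\end{proposition}

\begin{proof}
One implication is clear. Suppose that $B$ is infinite and $\Gamma(B)$ is finite. By compactness of $\T$, each cluster point of the first coordinate on $B$ occurs in $\Gamma(B)$. So $B$ splits into finitely many parts on which the first coordinate converges. On a part where its limit is $p$, the function $(q,m)\mapsto e(mp)$ has finitely many cluster points. Hence this part splits into finitely many stable sets.

The relations ``$B$ is stable with limit $(p,z)$'' and ``$(p,z)\in\Gamma(B)$'' are Borel in $(B,p,z)$. Thus $\K$ is analytic by its definition and coanalytic by the equivalence just proved. By Suslin's theorem it is Borel.
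\end{proof}

The next two lemmas will be used again in Section~\ref{sec:accr}.

\begin{lemma}\label{lem:stable}
Suppose that $\rho$ has small accretions and that all compact metric spaces are in $\hFinBW(\rho)$. Then for every $\phi:\Lambda\to\Sigma_0$ there is a $\rho$-filter $\fF$ such that $\phi(\fF)$ is stable.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:known}(\ref{k:Pminus}), $\rho$ is $P^-$, hence separative. Let $h$ map $\Lambda$ to a compact metric space. We claim that every $\rho$-filter extends to a $\rho$-filter along which $h$ converges. We may assume that the given filter has a decreasing base $(C_n)$ with all $C_0\setminus C_n\in\I_\rho$. The function $h$ converges along some $\rho$-filter containing $C_0$. An extension of the latter which avoids all $C_0\setminus C_n$ proves the claim.

Write $\phi(\lambda)=(q(\lambda),m(\lambda))$. Apply the claim first to $q$, obtaining a limit $p$, and then to $\lambda\mapsto e(m(\lambda)p)$.
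\end{proof}

\begin{lemma}\label{lem:generic}
Let $\Fin^2\leq_K\I_\rho$, $X\in\FinBW(\rho)$ and $f:\Sigma_0\to X$. There are $p\in[0,1]$, infinite sets $M_q\subseteq\omega$ and points $x_q\in X$, for $q\in Q$, such that:
\begin{enumerate}
\item $f$ converges to $x_q$ on $\{q\}\times M_q$;
\item if $q_n\in Q$ are distinct, $q_n\to p$ and $x_{q_n}\to x$, then for every $z\in\T$ there is a stable set with limit $(p,z)$ on which $f$ converges to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M_q$ and $x_q$ by sequential compactness. For a nonempty open $O\subseteq\T$, the set of those $p$ for which $e(mp)\in O$ for some $m\in M_q$ is open and dense in $[0,1]$. By the Baire category theorem there is $p$ such that $\{e(mp):m\in M_q\}$ is dense in $\T$ for every $q$. Given $q_n$, $x$ and $z$ as in (2), apply Lemma~\ref{lem:merge} to the infinite sets
$$\{q_n\}\times\{m\in M_{q_n}:|e(mp)-z|<2^{-n}\}.$$
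Any infinite subset of the resulting $W$ with at most one point in each of these sets is as required.
\end{proof}

\begin{theorem}\label{thm:Borel}
Suppose that $\rho$ has small accretions, $\Fin^2\leq_K\I_\rho$ and all compact metric spaces are in $\hFinBW(\rho)$. Then
$$\rho_\K\not\leq_K\rho\quad\text{and}\quad\FinBW(\rho)\subseteq\FinBW(\K).$$
In particular, this holds for $\rho\in\{\FS,r,\Delta\}$.
\end{theorem}

\begin{proof}
Every pseudointersection of a stable filter is in $\K$, so Lemma~\ref{lem:stable} gives $\rho_\K\not\leq_K\rho$.

Let $X\in\FinBW(\rho)$ and $f:\Sigma_0\to X$. Take $p$ and $x_q$ from Lemma~\ref{lem:generic}. By sequential compactness there are distinct $q_n\to p$ such that $x_{q_n}$ converges to some $x$. Fix distinct $z_k\in\T$, $k\in\omega$, and stable sets $B_k$ with limits $(p,z_k)$ on which $f$ converges to $x$. These sets are almost disjoint, so we may assume that they are disjoint. By Lemma~\ref{lem:merge}, $f$ converges on a set $W$ having infinite intersection with infinitely many $B_k$. Then $\Gamma(W)$ is infinite, so $W\notin\K$.

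The last sentence follows from Proposition~\ref{prop:known}(\ref{k:metric})(\ref{k:ex}).
\end{proof}

\begin{remark}
Since $\rho_\K$ has small accretions, Theorem~\ref{thm:Borel} answers \cite[Question~16.4]{FKK} in the negative. It also shows that the space in \cite[Theorem~17.2]{FKK} cannot in general be made Hausdorff.
\end{remark}

\section{The role of small accretions}\label{sec:accr}

The two examples below show that in Theorem~\ref{thm:char}(\ref{c:sep}) separativity cannot be weakened to $P^-$ for either function.

Let $\nwd$ be the ideal of nowhere dense subsets of $Q$. Let $\nwd'$ be the ideal of subsets of $\Sigma_0$ whose projection to $Q$ is in $\nwd$. The ideal $\nwd'$ is $P^-$. Indeed, let the projection of $B$ be dense in an interval and let $S_n\in\nwd'$. Over the $k$-th rational subinterval pick a point of $B\setminus\bigcup_{n\leq k}S_n$. These points form a positive set almost disjoint from all $S_n$. The same argument shows that $\nwd$ is $P^-$.

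\begin{example}\label{ex:first}
There are a $P^-$ function $\rho$ and a $P^-$ function $\sigma$ with small accretions such that $\sigma\not\leq_K\rho$ and $\FinBW(\rho)\subseteq\FinBW(\sigma)$.
\end{example}

\begin{proof}
Let $\sigma=\rho_\nwd$ and fix disjoint infinite $S_0,S_1\in\nwd$. Let $\rho$ be given by Lemma~\ref{lem:coding} and filters of two kinds:
\begin{itemize}
\item $\Fr(B)$, where $B\notin\nwd$;
\item $\fH\cap\Fr(D_0\cup D_1)$, where $\fH\subseteq\nwd^+$ is a free countably generated filter and $D_i\subseteq S_i$ are infinite.
\end{itemize}
Since $\I_\rho=\nwd$, the function $\rho$ is $P^-$.

Let $\phi:Q\to Q$. Bisecting $[0,1]$ repeatedly, we find decreasing sets $C_n\notin\nwd$ such that $\phi[C_n]$ has diameter at most $2^{-n}$. Let $\fH$ be generated by these sets and the cofinite sets, and take infinite $D_i\subseteq S_i$ on which $\phi$ converges in $[0,1]$. Every pseudointersection of $\phi(\fH\cap\Fr(D_0\cup D_1))$ has at most three accumulation points, so it is in $\nwd$. Thus $\sigma\not\leq_K\rho$.

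Let $X\in\FinBW(\rho)$ contain distinct points $a_0,a_1$, and let $f:Q\to X$. Let $f'$ be equal to $a_i$ on $S_i$ and to $f$ elsewhere. Then $f'$ converges along no filter of the second kind, so it converges on some $B\notin\nwd$. Hence $f$ converges on $B\setminus(S_0\cup S_1)\notin\nwd$.
\end{proof}

\begin{remark}
Example~\ref{ex:first} satisfies the assumptions of \cite[Theorem~16.1(1)]{FKK} but not its conclusion. The gap is in the proof of \cite[Lemma~14.1]{FKK}: there $F$ is chosen with $\rho(F)\subseteq\rho(E)$, while the argument needs the filter of $F$ to extend the filter of $E$. This can be arranged if $\rho$ is separative, and the functions $\FS$, $r$, $\Delta$ and $\rho_\I$ for $P^-$ ideals $\I$ all are.
\end{remark}

\begin{example}\label{ex:second}
There are a $P^+$ function $\rho$ with small accretions and a $P^-$ function $\sigma$ such that $\sigma\not\leq_K\rho$ and $\FinBW(\rho)\subseteq\FinBW(\sigma)$.
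\end{example}

\begin{proof}
Let $\sigma$ be given by Lemma~\ref{lem:coding} and all free countably generated filters contained in $(\nwd')^+$ which are not stable. These include $\Fr(B)$ for all $B\notin\nwd'$. So $\I_\sigma=\nwd'$ and $\sigma$ is $P^-$.

Call $B\subseteq\Sigma_0$ \emph{thick} if $\{q:B\cap(\{q\}\times\omega)\text{ is infinite}\}\notin\nwd$. Let $\I$ be the ideal of those $C\subseteq\omega\times\Sigma_0$ for which only finitely many sections $C_n=\{s:(n,s)\in C\}$ are thick. For $C\notin\I$, let $\fF_C$ be generated by the sets $C\setminus(k\times\Sigma_0)$, $k\in\omega$. These filters give a function $\rho$ with small accretions and $\I_\rho=\I$. It is $P^+$: given decreasing sets $A^k\notin\I$, choose $n_0<n_1<\dots$ such that $A^k_{n_k}$ is thick, and put $C=\bigcup_k\{n_k\}\times A^k_{n_k}$; then all $A^k$ are in $\fF_C$. The map $(n,q,j)\mapsto(n,j)$ shows that $\Fin^2\leq_K\I$. Stable filters are $\sigma$-small, so $\sigma\not\leq_K\rho$ by Lemma~\ref{lem:stable}.

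Let $X\in\FinBW(\rho)$ and $f:\Sigma_0\to X$, and take $p$, $M_q$, $x_q$ from Lemma~\ref{lem:generic}. Fix pairwise disjoint nondegenerate closed intervals $I_n\subseteq[0,1]$ whose endpoints are rational and tend to $p$. Let $\iota_n:Q\to Q\cap I_n$ be affine bijections. Define an injection $\psi:\omega\times\Sigma_0\to\Sigma_0$ by
$$\psi(n,q,j)=\big(\iota_n(q),\ \text{the $j$-th element of }M_{\iota_n(q)}\big).$$
There is $C\notin\I$ such that $f$ converges along $\fH=\psi(\fF_C)$ to some $y$. The filter $\fH$ is free and contained in $(\nwd')^+$. Whenever $C_n$ is thick, pick $q_n\in I_n$ such that $\psi[\{n\}\times C_n]$ has infinite intersection with $\{q_n\}\times M_{q_n}$. Passing to a subsequence, we may assume that $x_{q_n}$ converges, and by Lemma~\ref{lem:same} its limit is $y$. Thus $f$ converges to $y$ on stable sets $B$ and $B'$ with limits $(p,1)$ and $(p,-1)$. The filter $\fH\cap\Fr(B\cup B')$ is not stable, so it is a $\sigma$-filter, and $f$ converges along it.
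\end{proof}

\part{The exact range of the characterization}

In this part $\Lim$ is the set of all countable limit ordinals. For each $\delta\in\Lim$ we fix a strictly increasing sequence $(\delta_k)_{k\in\omega}$ with supremum $\delta$. If $E\subseteq\omega_1$ is a club and $\delta\in\Lim\setminus E$, then $\sup(E\cap\delta)<\delta$.

\section{Coding stationary sets}

We first treat the case in which only the first function is $P^-$.

\begin{theorem}[Assume CH]\label{thm:stat1}
Let $\rho$ be $P^-$ and $\Fin^2\leq_K\I_\rho$. For nonempty $S\subseteq\Lim$ there are ideals $\J_S$ such that $\rho_{\J_S}\not\leq_K\rho$ and
$$\FinBW(\rho)\setminus\FinBW(\J_S)\neq\emptyset\iff S\text{ is nonstationary}.$$
\end{theorem}

\begin{proof}
\emph{Step 1.} There is an almost disjoint family $\{D_\xi:\xi<\omega_1\}$ on $\omega$ such that for all $C\notin\I_\rho$ and $h:C\to\omega$ one of the following holds:
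\begin{itemize}
\item[(1a)] $h[C']\subseteq^*D_\xi$ for some positive $C'\subseteq C$ and some $\xi$;
\item[(1b)] some $\rho$-filter contains $C$ and avoids the $h$-preimages of all $D_\xi$ and of all finite sets.
\end{itemize}

List all such functions as $h_\alpha:C_\alpha\to\omega$, $\alpha<\omega_1$. Each family $\{A\subseteq\omega:h_\alpha^{-1}[A]\in\I_\rho\}$ contains at most one maximal ideal, and there are $2^\continuum$ maximal ideals. So there are a maximal ideal $\cM$ and positive sets $C'_\alpha\subseteq C_\alpha$ with $h_\alpha[C'_\alpha]\in\cM$. Recursively choose an infinite $D_\xi\in\cM$ almost disjoint from $D_\alpha$ and $h_\alpha[C'_\alpha]$ for all $\alpha<\xi$.

Suppose that (1a) fails for $h_\alpha$. As $\rho$ is $P^-$, some $\rho$-filter contains $C'_\alpha$ and avoids the preimages of finite sets and of all $D_\xi$ with $\xi\leq\alpha$. For $\xi>\alpha$ the set $D_\xi\cap h_\alpha[C'_\alpha]$ is finite, so this filter witnesses (1b).

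\smallskip
\emph{Step 2.} List as $p_\xi$, $\xi<\omega_1$, all functions $\omega\to\omega$ which take every value infinitely often. An infinite set $B\subseteq\omega\times\omega$ has \emph{type} $(\xi,\eta)$ if the maps $(n,m)\mapsto n$ and $(n,m)\mapsto p_\xi(m)$ are injective on $B$ and send it into $D_\xi$ and $D_\eta$, respectively. We claim that for each $g=(g_1,g_2):\Lambda\to\omega\times\omega$ one of the following holds:
\begin{itemize}
\item[(2a)] there are $C\notin\I_\rho$ and a pair $(\xi,\eta)$ such that $g[C]$ is almost disjoint from every set of a type other than $(\xi,\eta)$;
\item[(2b)] some $\rho$-filter avoids $g^{-1}[B]$ for every $B$ which is finite or has a type.
\end{itemize}

Apply Step 1 to $g_1$. Case (1b) gives (2b). In case (1a) we have $g_1[C']\subseteq^*D_\xi$, so $g[C']$ is almost disjoint from all sets of types $(\xi',\eta')$ with $\xi'\neq\xi$. Now apply Step 1 to $p_\xi\circ g_2$ on $C'$. Case (1a) gives (2a). In case (1b) the filter contains $C'$ and avoids the $g$-preimages of finite sets and of sets of types $(\xi,\eta')$, which gives (2b).

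\smallskip
\emph{Step 3.} Call $V\subseteq\omega\times\omega$ \emph{$(\xi,\eta)$-rich} if for every $l$ there are $n\in D_\xi\setminus l$ and $d\in D_\eta\setminus l$ such that $\{m:(n,m)\in V,\ p_\xi(m)=d\}$ is infinite. The set $\omega\times\omega$ is always rich. List all subsets of $\omega\times\omega$ as $V_\gamma$, $\gamma<\omega_1$. We choose pairwise almost disjoint sets $B(\delta,\xi,k)$, for $\delta\in\Lim$, $\xi<\delta$ and $k\in\omega$, such that:
\begin{itemize}
\item $B(\delta,\xi,k)$ has type $(\xi,\delta_k)$;
\item $B(\delta,\xi,k)\cap V_\gamma$ is infinite whenever $\gamma<\delta$ and $V_\gamma$ is $(\xi,\delta_k)$-rich.
\end{itemize}
This is done by a recursion of length $\omega_1$. At a given step, enumerate $\omega\times\omega$ and the countably many rich sets to be met, each of them infinitely often. Enumerate also the sets constructed earlier. Pick the $j$-th point $(n,m)$ in the $j$-th rich set and outside the first $j$ earlier sets, with $n\in D_\xi$ and $p_\xi(m)\in D_{\delta_k}$ larger than for all previous points. Richness provides infinitely many candidates in one column, and each earlier set excludes at most one of them.

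Let $\J_S$ consist of all $A\subseteq\omega\times\omega$ such that for all $\delta\in S$ and $\xi<\delta$, the set $A\cap B(\delta,\xi,k)$ is finite for almost all $k$. This is an ideal. For fixed $\delta$ and $\xi$, the sets $B(\delta,\xi,k)$ have distinct types. So by Step 2, for every $g:\Lambda\to\omega\times\omega$ there is a $\rho$-filter $\fF$ such that all pseudointersections of $g(\fF)$ are in $\J_S$. Hence $\rho_{\J_S}\not\leq_K\rho$.

\smallskip
\emph{Step 4: $S$ is stationary.} Let $X\in\FinBW(\rho)$ and $f:\omega\times\omega\to X$. Choose infinite sets $M_n$ such that $f$ converges on $\{n\}\times M_n$ to some $x_n$. Choose $\xi$ such that $p_\xi$ takes every value infinitely often on each $M_n$, and an infinite $N\subseteq D_\xi$ such that $(x_n)_{n\in N}$ converges to some $x$. For $\eta<\omega_1$ apply Lemma~\ref{lem:merge} to the sets
$$\{n\}\times\{m\in M_n:p_\xi(m)\text{ is the $n$-th element of }D_\eta\},\qquad n\in N.$$
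We get a $(\xi,\eta)$-rich set $W_\eta$ such that $f$ converges to $x$ on every infinite subset of $W_\eta$ with finite columns.

By stationarity there is $\delta\in S$, $\delta>\xi$, with $\{W_\eta:\eta<\delta\}\subseteq\{V_\gamma:\gamma<\delta\}$. The sets $B_k=B(\delta,\xi,k)\cap W_{\delta_k}$ are infinite and almost disjoint, and $f$ converges to $x$ on each of them. After making them disjoint by finite changes, Lemma~\ref{lem:merge} shows that $f$ converges on a set having infinite intersection with infinitely many $B_k$. This set is not in $\J_S$. Thus $X\in\FinBW(\J_S)$.

\smallskip
\emph{Step 5: $S$ is nonstationary.} Take a club $E$ disjoint from $S$ and put
$$\cA=\{B(\delta,\xi,k):\delta\in S,\ \xi<\delta,\ \delta_k>\sup(E\cap\delta)\}.$$
Each $\J_S$-positive set has infinite intersection with two members of $\cA$, so $\Phi(\cA)\notin\FinBW(\J_S)$.

If $B(\delta,\xi,k)\in\cA$ and $\delta_k=\eta$, then $\delta<\min(E\setminus\eta)$. So only countably many members of $\cA$ have any given type. Let $g$ be as in Lemma~\ref{lem:Phi}. In case (2b) we already have the required filter. In case (2a), take a $\rho$-filter which contains $C$ and avoids the preimages of finite sets and of the countably many members of $\cA$ of type $(\xi,\eta)$. It avoids the preimages of all other members of $\cA$ as well. Therefore $\Phi(\cA)\in\FinBW(\rho)$.
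\end{proof}

We turn to the case in which only the second function is $P^-$. Here both functions can be given by ideals. Intersections of $\Fin^2$ with other ideals were used for related purposes in \cite[Section~8]{Kw}, and the space in the proof is that of Franklin and Rajagopalan \cite{FR}.

\begin{theorem}[Assume CH]\label{thm:stat2}
There are a Borel ideal $\I$ and $P^-$ ideals $\J_S$, for $S\subseteq\Lim$, such that
$$\FinBW(\I)\setminus\FinBW(\J_S)\neq\emptyset\iff S\text{ is nonstationary}.$$
\end{theorem}

\begin{proof}
\emph{Step 1: the ideals.} Let $\cL_0$ be the tall P-ideal of all $C\subseteq\omega\times\omega$ with $\sum_{(n,m)\in C}1/(n+m+1)<\infty$. Let $\cL$ be the ideal generated by $\cL_0$ and the columns. It is $F_\sigma$, hence $P^+$. Put $\I=\cL\cap\Fin^2$.

List all infinite subsets of $\omega$ as $V_\gamma$, $\gamma<\omega_1$. Choose a $\subseteq^*$-decreasing sequence of sets $U_\gamma\notin\I_{1/n}$ with $V_\gamma\not\subseteq^*U_\gamma$. This is possible because $\I_{1/n}$ is $P^+$ and tall.

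For $\delta\in\Lim$ and $n\in\omega$, list as $A(\delta,n,i)$, $i\in\omega$, the set $U_{\delta_n}$ and all its subsets of the form $V_\gamma$ with $\gamma<\delta$ (repetitions are allowed). For each $\delta$ choose pairwise distinct points
$$t_\delta(n,i,m)\in A(\delta,n,i)\cap U_{\delta_0}\cap\dots\cap U_{\delta_n}\qquad(n,m\in\omega,\ i\leq m).$$
The formula $\theta_\delta(t_\delta(n,i,m))=(n,m)$ defines a finite-to-one partial function from $\omega$ onto $\omega\times\omega$. Put
$$\J_S=\{A\in\I_{1/n}:\theta_\delta[A]\in\cL\text{ for all }\delta\in S\}.$$
The ideal $\{A:\theta_\delta[A]\in\cL\}$ is $P^-$, because $\cL$ is $P^-$ and $\theta_\delta$ is finite-to-one. It is immediate from the definition that an intersection of $P^-$ ideals is $P^-$. So $\J_S$ is $P^-$.

\smallskip
\emph{Step 2: $S$ is stationary.} Suppose that $X\in\FinBW(\I)$ and that $f:\omega\to X$ converges on no $\J_S$-positive set. For each $\eta$, the limits of $f$ on infinite subsets of $U_\eta$ form an infinite set. Indeed, otherwise we could separate these limits by disjoint open sets. By sequential compactness, this would split $U_\eta$, up to a finite set, into finitely many parts on which $f$ converges, and one of the parts would be outside $\I_{1/n}$.

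Choose infinite sets $A_{\eta,j}\subseteq U_\eta$, $j\in\omega$, on which $f$ has distinct limits. By stationarity there is $\delta\in S$ such that all $A_{\eta,j}$ with $\eta<\delta$ are in $\{V_\gamma:\gamma<\delta\}$. So there are numbers $i_n$ such that $f$ converges on the sets $A(\delta,n,i_n)$ to pairwise distinct points $x_n$. Put
$$g(n,m)=t_\delta(n,\min(i_n,m),m).$$
Then $\theta_\delta\circ g$ is the identity, and $f\circ g$ converges to $x_n$ on the $n$-th column. Take $C\notin\I$ on which $f\circ g$ converges. Since the $x_n$ are distinct, $C\in\Fin^2$, and therefore $C\notin\cL$. Thus $g[C]\notin\J_S$. But $f$ converges on $g[C]$, a contradiction.

\smallskip
\emph{Step 3: if $S$ is nonstationary, then $\J_S$ contains a tall P-ideal.} Take a club $E$ disjoint from $S$. For $\delta\in S$ choose $k(\delta)$ with $\delta_{k(\delta)}\geq\sup(E\cap\delta)$. The family
$$\cP_\delta=\{A\subseteq\omega:\theta_\delta[A]\setminus(k(\delta)\times\omega)\in\cL_0\}$$
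is a tall P-ideal, since $\theta_\delta$ is finite-to-one. Put $T_\gamma=\omega\setminus U_\gamma$ and
$$\cP=\Big\{A\in\I_{1/n}\cap\bigcap_{\delta\in S}\cP_\delta:A\subseteq^*T_\gamma\text{ for some }\gamma\in E\Big\}\subseteq\J_S.$$
If $\gamma\in E$ and $\gamma<\delta\in S$, then all points $t_\delta(n,i,m)$ with $n\geq k(\delta)$ lie in $U_{\delta_{k(\delta)}}\subseteq^*U_\gamma$, so $T_\gamma\in\cP_\delta$. Hence on sets almost contained in $T_\gamma$, the ideal $\cP$ agrees with $\I_{1/n}\cap\bigcap_{\delta\in S\cap\gamma}\cP_\delta$. This countable intersection of tall P-ideals is a tall P-ideal. Any countably many members of $\cP$ are almost contained in one $T_\gamma$ with $\gamma\in E$, and each infinite set has infinite intersection with such a $T_\gamma$. So $\cP$ is a tall P-ideal.

\smallskip
\emph{Step 4: the space.} For $S$ nonstationary, Step 3 gives a $\subseteq^*$-increasing sequence of sets $R_\alpha\in\J_S$, $\alpha<\omega_1$, such that $R_\alpha\cap V_\alpha$ is infinite. Put $R_{-1}=\emptyset$. Let $Y$ be the disjoint union of $\omega$ and $\omega_1$. Points of the first summand are isolated, and the basic neighborhoods of $\alpha\in\omega_1$ are
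$$(\beta,\alpha]\cup\big(R_\alpha\setminus(R_\beta\cup F)\big),\qquad-1\leq\beta<\alpha,\quad F\text{ finite}.$$
The space $Y$ is Hausdorff and first countable, and $\omega_1$ carries its order topology. By induction on $\alpha$, the countable open sets $K_\alpha=[0,\alpha]\cup R_\alpha$ are compact. Each infinite subset of $Y$ has infinite intersection with some $K_\alpha$, so $Y$ is sequentially compact. If the inclusion $\omega\to Y$ converges on a set, then this set is almost contained in some $R_\alpha$. Thus $Y\notin\FinBW(\J_S)$.

To see that $Y\in\FinBW(\I)$, take $g:\omega\times\omega\to Y$. Let $\Gamma_n$ be the closed set of those $\alpha\in\omega_1$ which are cluster points of $(g(n,m))_{m\in\omega}$.

Suppose first that almost all $\Gamma_n$ are unbounded. Then these clubs have a common point $\alpha$. Let $(O_n)$ be a decreasing base at $\alpha$. For almost all $n$ there is an infinite subset $C_n$ of the $n$-th column such that $g$ converges to $\alpha$ on $C_n$ and $g[C_n]\subseteq O_n$. Then $g$ converges on $\bigcup_nC_n\notin\Fin^2$.

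Otherwise there are $\alpha$ and an infinite $N$ with $\Gamma_n\subseteq[0,\alpha]$ for $n\in N$. By sequential compactness, on each of these columns $g$ takes only finitely many values outside $K_\alpha$. So the $n$-th column has a subset $C_n\notin\cL_0$ with $g[C_n]\subseteq K_\alpha\cup\{y_n\}$ for some $y_n\in Y$. Shrinking $N$, we may assume that $(y_n)_{n\in N}$ converges. Then $g$ maps $\bigcup_{n\in N}C_n\notin\cL$ into a countable compact, hence metrizable, subspace. By Proposition~\ref{prop:known}(\ref{k:metric}), $g$ converges on a set outside $\cL$.
\end{proof}

\section{When the Kat\v{e}tov order suffices}

We can now say exactly when all assumptions on the second function can be dropped.

\begin{theorem}[Assume CH]\label{thm:exact}
For $\rho$ with small accretions, the following conditions are equivalent.
\begin{enumerate}
\item The ideal $\I_\rho$ is $P^-$.
\item For every $C\notin\I_\rho$ and every partition regular function $\sigma$,
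$$\sigma\not\leq_K\rho\rs C\iff\FinBW(\rho\rs C)\setminus\FinBW(\sigma)\neq\emptyset.$$
\item The equivalence in (2) holds for every $C\notin\I_\rho$ and every $\sigma=\rho_\J$, where $\J$ is an ideal.
\end{enumerate}
If $\rho$ is K-homogeneous, then it is enough to take $C=\Lambda$ in (2) and (3).
\end{theorem}

\begin{proof}
$(1)\implies(2)$. Apply Theorem~\ref{thm:char}(\ref{c:ideal}) to $\rho\rs C$.

$(2)\implies(3)$. Obvious.

$(3)\implies(1)$. Suppose first that $\rho$ is not $P^-$. Take $C$ such that all spaces in $\FinBW(\rho\rs C)$ are finite, and an ideal $\J\not\leq_K\I_\rho\rs C$. Then (3) fails for $C$ and $\J$. Suppose next that $\rho$ is $P^-$ but $\I_\rho$ is not. Then $\Fin^2\leq_K\I_\rho\rs C$ for some $C\notin\I_\rho$, and Theorem~\ref{thm:stat1} applied to $\rho\rs C$ and $S=\Lim$ contradicts (3).

Finally, $\rho\leq_K\rho\rs C$ always holds. So if $\rho$ is K-homogeneous, then replacing $\rho\rs C$ by $\rho$ changes neither side of the equivalence.
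\end{proof}

The last result shows that outside the $P^-$ functions it does not help to modify the order.

\begin{corollary}[Assume CH]\label{cor:abs}
In each of the following cases there is an ideal $\J$ such that $\FinBW(\rho)\subseteq\FinBW(\J)$, but this inclusion fails in a forcing extension with the same reals:
\begin{enumerate}
\item $\rho$ is any $P^-$ function with $\Fin^2\leq_K\I_\rho$, for instance $\FS$, $r$ or $\Delta$;
\item $\rho=\rho_\I$ for the Borel ideal $\I$ of Theorem~\ref{thm:stat2}; here $\J$ is $P^-$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $S\subseteq\Lim$ be stationary and co-stationary, and let $\J=\J_S$. By \cite{BHK}, there is a forcing which adds no reals and adds a club disjoint from $S$. The extension has the same $\omega_1$ and the same countable sequences of reals, and it satisfies CH. The objects chosen in Steps 1--3 of the proof of Theorem~\ref{thm:stat1}, or in Step 1 of the proof of Theorem~\ref{thm:stat2}, keep their stated properties there, and they define the same ideal $\J_S$. So the remaining steps apply in both models. The set $S$ is stationary in the ground model and nonstationary in the extension.
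\end{proof}

\begin{remark}
Consider any condition on $\rho$ and $\sigma$ which uses these functions as predicates and quantifies only over hereditarily countable sets, as the definition of $\leq_K$ does. It has the same truth value in both models of Corollary~\ref{cor:abs}. Hence, if ZFC is consistent, no such condition is provably equivalent in ZFC${}+{}$CH to $\FinBW(\rho)\subseteq\FinBW(\sigma)$. This is so even for functions with small accretions of which a prescribed one is $P^-$.
\end{remark}

The ideals $\J_S$ are built by transfinite recursion, so the following remains open.

\begin{question}
Assume CH. Is there a projective condition which characterizes the Borel ideals $\J$ such that every Hindman space belongs to $\FinBW(\J)$?
\end{question}

\end{document}
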